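\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\operatorname{O}_p}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Dade's Conjecture and Central Elements\\ That Are Not Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dade's conjecture expresses the number of irreducible characters of a given $p$-defect as an alternating sum over chains of $p$-subgroups. We show that its block-free projective form is equivalent to a statement in which no $p$-subgroup occurs: for every central element $z$ of prime order $\ell\neq p$ in a finite group, the vanishing of $\sum_\chi\chi(z)/\chi(1)$ implies that of $\sum_\chi\chi(z)/\chi(1)_{p'}$. When $p$ is odd, it is enough to consider involutions. We also prove some cases of the corresponding equality of character numbers, and show that it fails when two primes are considered together. Dade's conjecture itself is not proved here.

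\medskip
\noindent\textit{Mathematics Classification Number:} 20C15, 20C20, 20C25
\end{abstract}

\section{Introduction}

The counting conjectures of modular representation theory predict that certain numbers of characters of a finite group can be computed in its $p$-local subgroups. Much of the work on them goes through inductive conditions on simple groups, as in the study of the Alperin--McKay conditions by Cabanes, Schaeffer Fry and Sp\"ath \cite{CSS}. This approach has given the Alperin--McKay conjecture for $p=2$ \cite{Ruh} and the McKay conjecture for all primes \cite{CS}. A classification-free proof of the blockwise Alperin weight conjecture appears in the recent preprint \cite{OAI}.

Dade's conjectures \cite{Dade1,Dade2} concern characters of every defect. The projective one holds for $p$-solvable groups \cite{Rob} and has been reduced to simple groups \cite{Sp}. We study its block-free form, obtained by summing over the blocks.

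Let $Z$ be a central $p$-subgroup of a finite group $G$. Write $\cC(G,Z)$ for the set of chains $C=(Z=Q_0<Q_1<\dots<Q_m)$ of $p$-subgroups of $G$. Put $|C|=m$, and let $G_C$ be the stabilizer of $C$. Let $k_d(G\mid\lambda)$ be the number of irreducible characters of $p$-defect $d$ lying over $\lambda\in\Irr(Z)$. The \emph{block-free Dade conjecture} for $G$ asserts that, if $Z=\Op(G)$ is central, then
\begin{equation}\label{eq:dade}
\sum_{C\in\cC(G,Z)/G}(-1)^{|C|}\,k_d(G_C\mid\lambda)=0
\qquad\text{for all }\lambda\in\Irr(Z)\text{ and all }d\text{ with }p^d>|Z|.
\end{equation}

We relate this to commutators. By a theorem of Frobenius \cite[Problem 3.10]{Is}, an element $g$ of a finite group $Y$ is not of the form $[x,y]$ precisely when $\sum_{\chi\in\Irr(Y)}\chi(g)/\chi(1)=0$. For a prime $\ell$, call $(Y,z)$ an \emph{$\ell$-pair} if $z$ is a central element of order $\ell$ in the finite group $Y$ and is not a commutator. In this case $Y$ has exactly $\ell$ times as many irreducible characters as $Y/\gen z$. Our main result says that the block-free Dade conjecture is the assertion that this elementary equality holds in each $p$-defect separately.

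\begin{theorem}\label{thm:main}
For a prime $p$, the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The block-free Dade conjecture holds at $p$ for all finite groups.
\item For every prime $\ell\ne p$, every $\ell$-pair $(Y,z)$ and every $d\ge0$, we have $k_d(Y)=\ell\,k_d(Y/\gen z)$.
\item For every finite group $Y$ and every central element $z\in Y$ of prime order $\ell\neq p$,
\[
\sum_{\chi\in\Irr(Y)}\frac{\chi(z)}{\chi(1)}=0
\quad\Longrightarrow\quad
\sum_{\chi\in\Irr(Y)}\frac{\chi(z)}{\chi(1)_{p'}}=0 .
\]
\item If $G$ is a finite group such that $G/\Op(G)$ is not an abelian group on at most two generators, then $\sum_{H\le G}\mu(H,G)\,|H|\,k_d(H)=0$ for all $d\geq 0$. Here $\mu$ is the M\"obius function of the subgroup lattice.
\end{enumerate}
If $p$ is odd, it suffices to assume (b) or (c) for $\ell=2$.
\end{theorem}

The equivalence of (a)--(d) does not use the classification of finite simple groups. The last assertion uses the odd order theorem \cite{FT} and Robinson's theorem \cite{Rob}.

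Statement (b) is trivial when $z\notin[Y,Y]$, since one can then multiply by a linear character. Its content lies in the pairs with $z\in[Y,Y]$, which give non-zero classes in the Bogomolov multiplier of $Y/\gen z$, see \cite{Bog}. The known counting theorems yield the following cases of it.

\begin{corollary}\label{cor:known}
Let $(Y,z)$ be an $\ell$-pair with $\ell\ne p$. Then $k_d(Y)=\ell\,k_d(Y/\gen z)$ if $Y$ is $p$-solvable, or if $p^d=|Y|_p$. Granting the main theorem of \cite{OAI}, the same holds for $d=0$.
\end{corollary}

On the other hand, (b) cannot come from one bijection that preserves the defects at all primes other than $\ell$.

\begin{proposition}\label{prop:two}
There is a $2$-pair $(Y,z)$ such that the number of irreducible characters with both positive $3$-defect and positive $5$-defect is not twice as large for $Y$ as for $Y/\gen z$.
\end{proposition}

Theorem \ref{thm:main} falls short of a proof of Dade's conjecture, because we do not prove (c). It also does not separate blocks, and so has no direct consequence for the Alperin--McKay conjecture.

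The closest earlier work that we know of concerns the weight conjecture. Kn\"orr and Robinson \cite{KR} wrote it as an alternating sum, and Th\'evenaz \cite{Th1,Th2} recast it in terms of M\"obius inversion and of equivariant Euler characteristics. Our passage from (d) to (a) follows their method. Extensions that are invisible to commuting pairs were used by Saltman \cite{Sal} and Bogomolov \cite{Bog} for Noether's problem. The new point here is that such extensions detect every failure of \eqref{eq:dade}.

In Section 2 we deduce (b) from (a). Section 3 contains the main step, a vanishing criterion for M\"obius transforms of sums over characters. Section 4 shows that the single sum in (c) controls all defects, and Section 5 completes the proofs.

\subsection{Notation}

All groups are finite. The prime $p$ is fixed, and $\ell$ denotes a prime different from $p$. The defect $d(\chi)$ of $\chi\in\Irr(G)$ is given by $p^{d(\chi)}=(|G|/\chi(1))_p$. We write $k(G)$ for the number of irreducible characters and $k_d(G)$ for the number of those of defect $d$. In particular, $k_0(G)$ counts characters of \emph{defect} zero. For an irreducible character $\theta$ of a normal subgroup, $k(G\mid\theta)$ and $k_d(G\mid\theta)$ count only the characters over $\theta$.

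A group is \emph{bicyclic} if it is abelian and generated by at most two elements. Let $\cN_\ell$ be the class of groups that have a normal $\ell$-complement and bicyclic Sylow $\ell$-subgroups. It is closed under subgroups and quotients. Throughout, $\cK$ stands either for the class of all finite groups or for the class of $p$-solvable groups.

\section{From Chains to Central Quotients}

\subsection{First Steps: $\ell$-Pairs}

\begin{lemma}\label{lem:pairs}
Let $(Y,z)$ be an $\ell$-pair, let $Z$ be a central $p$-subgroup of $Y$, and let $\lambda\in\Irr(Z)$.
\begin{enumerate}[label=(\alph*)]
\item No non-trivial power of $z$ is a commutator. If $z\in H\le Y$, then $(H,z)$ is an $\ell$-pair. If $K$ is a normal $\ell'$-subgroup of $Y$, then $(Y/K,zK)$ is an $\ell$-pair.
\item The number $k(Y\mid\lambda\times\nu)$ does not depend on $\nu\in\Irr(\gen z)$.
\item For each $d$, the number $k_d(Y\mid\lambda\times\nu)$ is the same for all $\nu\neq1$.
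\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $[x,y]=z^i$, then $[x^j,y]=z^{ij}$. This gives the first claim, and the second is clear. Suppose that $zK$ is the commutator of two elements of $Y/K$. They generate a nilpotent group of class two, so $zK$ is also the commutator of their $\ell$-parts. These lie in $SK/K$ for some Sylow $\ell$-subgroup $S$ of $Y$. Since $z\in S$ and $S\to SK/K$ is an isomorphism, $z$ is a commutator in $S$. This is a contradiction.

(b) Put $A=Z\times\gen z$. Orthogonality in $A$ gives
\[
k(Y\mid\lambda\times\nu)=\frac1{|A|}\sum_{g\in A}\overline{(\lambda\times\nu)(g)}\sum_{\chi\in\Irr(Y)}\frac{\chi(g)}{\chi(1)} .
\]
By (a), applied to $Y/Z$, no element of $A\setminus Z$ is a commutator. By the theorem of Frobenius, only the terms with $g\in Z$ remain, and they do not involve $\nu$.

(c) The Galois automorphisms fixing all roots of unity of $p$-power order fix $\lambda$, preserve degrees, and permute the non-trivial $\nu$ transitively.
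\end{proof}

\subsection{Separating the Defects}

\begin{proposition}\label{prop:forward}
Assume the block-free Dade conjecture for all groups in $\cK$. Let $(Y,z)$ be an $\ell$-pair with $Y\in\cK$, let $Z$ be a central $p$-subgroup of $Y$, and let $\lambda\in\Irr(Z)$. Then, for each $d$, the number $k_d(Y\mid\lambda\times\nu)$ does not depend on $\nu\in\Irr(\gen z)$. In particular, $k_d(Y)=\ell\,k_d(Y/\gen z)$.
\end{proposition}

\begin{proof}
We use induction on $|Y:Z|$. Put $Q=\Op(Y)$.

Suppose first that $Q>Z$. The Clifford correspondence preserves defects, so
\[
k_d(Y\mid\lambda\times\nu)=\sum_\theta k_d(Y_\theta\mid\theta\times\nu),
\]
where $\theta$ runs over representatives of the $Y$-orbits on $\Irr(Q\mid\lambda)$. Fix $\theta$ and put $T=Y_\theta$. For each prime $r\ne p$, the character $\theta$ extends to the preimage of a Sylow $r$-subgroup of $T/Q$, by \cite[8.16]{Is}. Hence the class of $\theta$ in $H^2(T/Q,\C^\times)$ has $p$-power order, and it is represented by a factor set whose values are roots of unity of $p$-power order. The central extension defined by this factor set gives a character triple $(T^*,Z^*,\lambda^*)$ isomorphic to $(T,Q,\theta)$, in which $Z^*$ is a central $p$-subgroup (see \cite[Chapter 11]{Is}). Note that $T^*\in\cK$.

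The subgroup of $T^*$ corresponding to $Q\times\gen z$ has the form $Z^*\times\gen{z^*}$, where $z^*$ has order $\ell$ and maps to $zQ$. The subgroup $\gen{z^*}$ is normal in $T^*$ and central modulo $Z^*$, hence central. By Lemma \ref{lem:pairs}(a), $zQ$ is not a commutator in $T/Q$. Therefore $(T^*,z^*)$ is an $\ell$-pair.

The isomorphism of triples matches the characters $\theta\times\nu$ bijectively with the characters $\lambda^*\times\nu^*$, where $\nu^*\in\Irr(\gen{z^*})$. It also matches the characters above them. Since $\chi(1)/\theta(1)=\chi^*(1)$ for corresponding characters, it shifts all defects by the same constant. As $|T^*:Z^*|=|T:Q|<|Y:Z|$, induction shows that $k_d(T\mid\theta\times\nu)$ does not depend on $\nu$. This settles the case $Q>Z$.

Now suppose that $Q=Z$, and put $\overline Y=Y/\gen z$. The quotient map gives an equivariant bijection between the $p$-subgroups of $Y$ and those of $\overline Y$. Thus $\Op(\overline Y)$ is the image of $Z$, the chains of the two groups correspond, and $\overline Y_C=Y_C/\gen z$. Let $p^d>|Z|$. Subtracting $\ell$ times \eqref{eq:dade} for $\overline Y$ from \eqref{eq:dade} for $Y$, we obtain
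\[
\sum_{C\in\cC(Y,Z)/Y}(-1)^{|C|}\bigl(k_d(Y_C\mid\lambda)-\ell\,k_d(Y_C\mid\lambda\times1)\bigr)=0 .
\]
If $|C|>0$, then $Y_C<Y$, and the term of $C$ vanishes by induction. Hence $k_d(Y\mid\lambda)=\ell\,k_d(Y\mid\lambda\times1)$, and Lemma \ref{lem:pairs}(c) gives the claim for this $d$.

Every character degree divides $|Y:Z|$, so the only other defect that can occur is the one with $p^d=|Z|$. For it, the claim follows by subtraction from Lemma \ref{lem:pairs}(b).

The last assertion is the case $Z=1$.
\end{proof}

\section{A Vanishing Criterion}

In this section $\varphi$ is an arbitrary complex-valued function on the positive integers prime to $\ell$. For a group $G$, put
\[
D(G)=\sum_{\chi\in\Irr(G)}\varphi\bigl((|G|/\chi(1))_{\ell'}\bigr)
\qquad\text{and}\qquad
s(G)=\sum_{H\le G}\mu(H,G)\,|H|\,D(H).
\]
Both numbers depend only on the isomorphism type of $G$, and $|G|\,D(G)=\sum_{H\le G}s(H)$.

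\begin{definition}
We say that $D$ is \emph{$\ell$-balanced on $\cK$} if $D(Y)=\ell\,D(Y/\gen z)$ for all $\ell$-pairs $(Y,z)$ with $Y\in\cK$.
\end{definition}

Our goal is the following statement.

\begin{proposition}\label{prop:vanish}
If $D$ is $\ell$-balanced on $\cK$, then $s(G)=0$ for every $G\in\cK$ that is not in $\cN_\ell$.
\end{proposition}

\subsection{Sums over $G$-Sets}

For a finite $G$-set $X$, put $D_G(X)=\sum_{x\in X/G}D(G_x)$. Then
\begin{equation}\label{eq:marks}
D_G(X)=\frac1{|G|}\sum_{x\in X}|G_x|\,D(G_x)=\frac1{|G|}\sum_{H\le G}s(H)\,|X^H| .
\end{equation}

\begin{lemma}\label{lem:clifford}
If $W$ is a finite $\F_\ell G$-module, then $D(W\rtimes G)=D_G(\Irr(W))$.
\end{lemma}

\begin{proof}
Each $\xi\in\Irr(W)$ extends to $W\rtimes G_\xi$. By the theorems of Clifford and Gallagher, the irreducible characters $\chi$ of $W\rtimes G$ over $\xi$ correspond bijectively to the $\psi\in\Irr(G_\xi)$, with $\chi(1)=|G:G_\xi|\psi(1)$. Hence $|W\rtimes G|/\chi(1)=|W|\,|G_\xi|/\psi(1)$, which has the same $\ell'$-part as $|G_\xi|/\psi(1)$.
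\end{proof}

\subsection{Groups with Large Sylow $\ell$-Subgroups}

\begin{lemma}\label{lem:wreath}
Assume that $D$ is $\ell$-balanced on $\cK$. If $G\in\cK$ and the Sylow $\ell$-subgroups of $G$ are not bicyclic, then $s(G)=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the $G$-sets $G/B$, where $B$ runs over the bicyclic subgroups of $G$. Put $W=\F_\ell^{\,\Omega}$ and $Y=W\rtimes G\in\cK$. Let $z\in W$ be the constant function $1$. It is central in $Y$ and has order $\ell$.

Suppose that $z=[x,y]$ with $x,y\in Y$. The images of $x$ and $y$ in $G$ commute, so they generate a bicyclic subgroup $B$. This subgroup fixes some $\omega\in\Omega$. The map $W\rtimes B\to\F_\ell$ given by $(w,b)\mapsto w(\omega)$ is then a homomorphism to an abelian group, and it does not kill $[x,y]$. This is absurd, so $(Y,z)$ is an $\ell$-pair.

The standard bilinear form identifies the $G$-set $\Irr(W)$ with $\F_\ell^{\,\Omega}$. For $c\in\F_\ell$, put
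\[
A_c=\Bigl\{u\in\F_\ell^{\,\Omega}\ \Bigm|\ \sum_{\omega\in\Omega}u(\omega)=c\Bigr\}.
\]
Then $\Irr(W/\gen z)$ corresponds to $A_0$, and scaling shows that $A_c\cong A_1$ as $G$-sets for $c\ne0$. Lemma \ref{lem:clifford} gives
\[
D(Y)=D_G(A_0)+(\ell-1)D_G(A_1)\qquad\text{and}\qquad D(Y/\gen z)=D_G(A_0).
\]
Since $D$ is $\ell$-balanced, it follows that $D_G(A_0)=D_G(A_1)$.

Let $H\le G$ have $o(H)$ orbits on $\Omega$. The $H$-fixed vectors of $\F_\ell^{\,\Omega}$ are the functions constant on these orbits. If some orbit has length prime to $\ell$, the coordinate sum is a non-zero linear form on the fixed vectors, and so $|A_0^H|=|A_1^H|$. Otherwise $|A_0^H|=\ell^{o(H)}$ and $A_1^H$ is empty. The first case occurs exactly when a Sylow $\ell$-subgroup of $H$ fixes a point of $\Omega$, that is, when it is bicyclic. Hence \eqref{eq:marks} yields
\[
\sum_H\ell^{o(H)}s(H)=0,
\]
where $H$ runs over the subgroups of $G$ whose Sylow $\ell$-subgroups are not bicyclic. By induction on $|G|$, all terms with $H<G$ vanish. Therefore $s(G)=0$.
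\end{proof}

\subsection{Groups without a Normal $\ell$-Complement}

We recall a standard fact, with its proof.

\begin{lemma}\label{lem:H1}
If $G$ has no normal $\ell$-complement, then $H^1(G,V)\neq0$ for some non-trivial simple $\F_\ell G$-module $V$.
\end{lemma}

\begin{proof}
Let $M$ be the projective cover of the trivial module. Suppose that all its composition factors are trivial. Then every $\ell'$-element acts trivially on $M$, and hence so does $\operatorname O^\ell(G)$. Since $M$ is projective over this subgroup, $\operatorname O^\ell(G)$ is an $\ell'$-group, contrary to the hypothesis.

So there is a first radical layer of $M$ that contains a non-trivial simple module $V$. The preceding layer is a sum of trivial modules, and therefore $\operatorname{Ext}^1_{\F_\ell G}(\F_\ell,V)\ne0$.
\end{proof}

The next lemma holds for every $\varphi$.

\begin{lemma}\label{lem:lifts}
Let $V$ be a non-trivial simple $\F_\ell G$-module. Put $v=|V|$, $\zeta=|Z^1(G,V)|$ and $e=|\operatorname{End}_G(V)|$. Then
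\[
s(V^2\rtimes G)=(v-\zeta)(v-e\zeta)\,s(G).
\]
\end{lemma}

\begin{proof}
For $j=1,2$, put $G_j=V^j\rtimes G$ and let $\pi\colon G_j\to G$ be the projection. For every $H\le G$, Lemma \ref{lem:clifford} and \eqref{eq:marks} give
\[
\sum_{K\le H}\ \sum_{\substack{L\le G_j\\ \pi(L)=K}}s(L)
=|V^j\rtimes H|\,D(V^j\rtimes H)
=\sum_{K\le H}v^j\,s(K)\,|\Irr(V^j)^K| .
\]
By M\"obius inversion, the terms indexed by $K$ on the two sides are equal. Only the trivial character of $V^j$ is $G$-invariant, so the case $K=G$ reads
\begin{equation}\label{eq:lifts}
\sum_{\substack{L\le G_j\\ \pi(L)=G}}s(L)=v^j\,s(G).
\end{equation}
For each $L$ in this sum, $L\cap V^j$ is a submodule of $V^j$.

For $j=1$, the subgroups $L$ are $G_1$ and the $\zeta$ complements of $V$. Hence $s(G_1)=(v-\zeta)s(G)$.

For $j=2$, they are $G_2$, the $\zeta^2$ complements of $V^2$, and the subgroups for which $U=L\cap V^2$ is simple. There are $e+1$ simple submodules $U$. For each of them there are $\zeta$ choices of $L$, since $L/U$ is an arbitrary complement of $V^2/U\cong V$ in $G_2/U$. Writing $V^2=U\oplus U'$, we see that each such $L$ maps isomorphically onto $G_2/U'\cong G_1$. Now \eqref{eq:lifts} gives
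\[
s(G_2)=\bigl(v^2-\zeta^2-(e+1)\zeta(v-\zeta)\bigr)s(G)=(v-\zeta)(v-e\zeta)\,s(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
By Lemma \ref{lem:wreath}, we may assume that $G$ has no normal $\ell$-complement. Then a Sylow $\ell$-subgroup $S$ of $G$ is non-trivial. Choose $V$ as in Lemma \ref{lem:H1}. The Sylow $\ell$-subgroup $V^2\rtimes S$ of $V^2\rtimes G\in\cK$ is either non-abelian or abelian of rank at least three. So $s(V^2\rtimes G)=0$ by Lemma \ref{lem:wreath}.

Since $V^G=0$, we have $\zeta=v\,|H^1(G,V)|>v$. Both factors $v-\zeta$ and $v-e\zeta$ in Lemma \ref{lem:lifts} are therefore non-zero, and $s(G)=0$.
\end{proof}

\section{From One Sum to All Defects}

We now specialize to
\[
D(G;t)=\sum_{\chi\in\Irr(G)}t^{d(\chi)}=\sum_{d\ge 0}k_d(G)\,t^d .
\]
For each $t\in\C$ and each $\ell\ne p$, this is a function of the kind considered in Section 3. We write $D_G(X;t)$ and $s(G;t)$ accordingly. They are polynomials in $t$, and the coefficient of $t^d$ in $s(G;t)$ is the sum in Theorem \ref{thm:main}(d). The next lemma is an application of tensor induction of $G$-sets.

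\begin{lemma}\label{lem:amplify}
Put $\tau=1/p$. Suppose that $s(G;\tau)=0$ for all finite groups $G\notin\cN_\ell$. Then the polynomial $s(G;t)$ is zero for all finite groups $G\notin\cN_\ell$.
\end{lemma}

\begin{proof}
Call two finite $G$-sets \emph{close} if each subgroup of $G$ that lies in $\cN_\ell$ has the same number of fixed points on both. By \eqref{eq:marks} and the hypothesis, close $G$-sets have the same value of $D_G(\,\cdot\,;\tau)$. This holds for every group $G$.

Let $X$ and $X'$ be close $G$-sets, let $r\ne p$ be a prime, and let $\Gamma=G\wr C_r$ act on $X^r$ and $X'^r$. We claim that these $\Gamma$-sets are close. Let $K\le\Gamma$ lie in $\cN_\ell$, and let $K_i\in\cN_\ell$ be the $i$th projection of $K\cap G^r$. If $K\le G^r$, then $(X^r)^K=\prod_iX^{K_i}$. Otherwise $K$ permutes the coordinates transitively, with stabilizer $K\cap G^r$, and the first projection is a bijection $(X^r)^K\to X^{K_1}$. The same descriptions hold for $X'$, and the claim follows.

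For $H\le G$, a character $\psi_1\times\dots\times\psi_r$ of $H^r$ induces irreducibly to $H\wr C_r$ unless all $\psi_i$ are equal. In the latter case it has $r$ extensions. Since $r\neq p$, this gives
\[
D(H\wr C_r;t)=\tfrac1r\,D(H;t)^r+\bigl(r-\tfrac1r\bigr)D(H;t^r).
\]
The $\Gamma$-orbits on $X^r$ correspond to the $r$-tuples of $G$-orbits on $X$, up to rotation. A non-constant tuple has a stabilizer of the form $H_1\times\dots\times H_r$, and a constant one has a stabilizer $H\wr C_r$. Summing over the orbits, we find
\[
D_\Gamma(X^r;t)=\tfrac1r\,D_G(X;t)^r+\bigl(r-\tfrac1r\bigr)D_G(X;t^r).
\]
Comparing this with the same formula for $X'$ at $t=\tau$, we obtain $D_G(X;\tau^r)=D_G(X';\tau^r)$. There are infinitely many choices of $r$, so $D_G(X;t)=D_G(X';t)$ as polynomials.

Finally let $G\notin\cN_\ell$. In the Burnside ring of $G$, write $\sum_{H\le G}\mu(H,G)\,|H|\,[G/H]=[X]-[X']$. For a proper subgroup $K$ of $G$, we have
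\[
|X^K|-|X'^K|=\sum_{g\in G}\ \sum_{K^g\le H\le G}\mu(H,G)=0 .
\]
So $X$ and $X'$ are close, and $s(G;t)=D_G(X;t)-D_G(X';t)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The implication (a)$\Rightarrow$(b) is Proposition \ref{prop:forward}.

\medskip\noindent
(b)$\Rightarrow$(c). By the theorem of Frobenius, the premise of (c) says that $(Y,z)$ is an $\ell$-pair. We have $\sum_{\nu\ne1}\nu(z)=-1$, where $\nu$ runs over $\Irr(\gen z)$. So Lemma \ref{lem:pairs}(c), with $Z=1$, gives
\begin{equation}\label{eq:sum}
\sum_{\chi\in\Irr(Y)}\frac{\chi(z)}{\chi(1)_{p'}}
=|Y|_p\sum_{\nu}\nu(z)\sum_dk_d(Y\mid\nu)\,p^{-d}
=\frac{|Y|_p}{\ell-1}\bigl(\ell\,D(Y/\gen z;\tau)-D(Y;\tau)\bigr),
\end{equation}
where $\tau=1/p$. Under (b), the right-hand side is zero.

\medskip\noindent
(c)$\Rightarrow$(d). By \eqref{eq:sum}, statement (c) for a given $\ell$ says that $D(\,\cdot\,;\tau)$ is $\ell$-balanced on all finite groups. Proposition \ref{prop:vanish} and Lemma \ref{lem:amplify} then show that
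\begin{equation}\label{eq:one}
s(G;t)=0\quad\text{for all }G\notin\cN_\ell .
\end{equation}
Suppose that $s(G;t)\neq0$. Then $G\in\cN_\ell$ for all $\ell\ne p$. The intersection of the normal $\ell$-complements is a normal Sylow $p$-subgroup of $G$. The quotient by it is the direct product of its Sylow subgroups, which are bicyclic. So $G/\Op(G)$ is bicyclic, and (d) holds.

\medskip\noindent
(d)$\Rightarrow$(a). We prove \eqref{eq:dade} for every central $p$-subgroup $Z$ of $G$. Applying \eqref{eq:marks} to the chains of each length gives
\[
\sum_{C\in\cC(G,Z)/G}(-1)^{|C|}D(G_C;t)=\frac1{|G|}\sum_{H\le G}w(H)\,s(H;t),
\qquad\text{where}\quad w(H)=\sum_{C\in\cC(G,Z)^H}(-1)^{|C|}.
\]
Put $R=\Op(H)Z$. If $R>Z$, the poset of $H$-invariant $p$-subgroups $Q>Z$ is contractible by means of $Q\le QR\ge R$, see \cite[1.5]{Qu}. In this case $w(H)=0$. By (d), we have $s(H;t)=0$ unless $\Op(H)$ is a Sylow $p$-subgroup of $H$. So every non-zero term has $|H|_p\le|Z|$, and then $s(H;t)$ has degree at most $\log_p|Z|$. It follows that
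\begin{equation}\label{eq:total}
\sum_{C\in\cC(G,Z)/G}(-1)^{|C|}k_d(G_C)=0\qquad\text{whenever }p^d>|Z|.
\end{equation}

It remains to single out $\lambda\in\Irr(Z)$. Passing to $G/\ker\lambda$ lowers $\log_p|Z|$ and the defects of the characters over $\lambda$ by the same amount. We may therefore assume that $\lambda$ is faithful. If $Z=1$, we are done. Otherwise $Z$ is cyclic; let $Z_1$ be its subgroup of order $p$. The faithful linear characters of $Z$ are Galois conjugate, so
\[
k_d(G_C)=k_{d-1}(G_C/Z_1)+\bigl(|Z|-|Z|/p\bigr)\,k_d(G_C\mid\lambda).
\]
Now \eqref{eq:dade} follows from \eqref{eq:total} for $(G,Z)$ and for $(G/Z_1,Z/Z_1)$.

\medskip
For the last assertion, let $p$ be odd and assume (b) or (c) for $\ell=2$ only. The arguments above give \eqref{eq:one} for $\ell=2$. Thus a group $G$ with $s(G;t)\ne0$ has a normal $2$-complement, and it is solvable by \cite{FT}.

Dade's projective conjecture, and with it \eqref{eq:dade}, holds for $p$-solvable groups by \cite{Rob}. By Proposition \ref{prop:forward}, $D(\,\cdot\,;t)$ is therefore $\ell$-balanced on $p$-solvable groups for every $t\in\C$ and every $\ell\ne p$. Proposition \ref{prop:vanish} shows that $G\in\cN_\ell$ for all $\ell\neq p$, and (d) follows as before. \qed

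\begin{proof}[Proof of Corollary \ref{cor:known}]
For $p$-solvable $Y$, combine \cite{Rob} with Proposition \ref{prop:forward}.

Let $P$ be a Sylow $p$-subgroup of $Y$, put $N=\NNN_Y(P)/[P,P]$, and let $p^d=|P|$. The McKay theorem \cite{CS} gives $k_d(Y)=k(N)$ and $k_d(Y/\gen z)=k(N/\gen z)$. By Lemma \ref{lem:pairs}(a) and (b), we have $k(N)=\ell\,k(N/\gen z)$, as required.

For $d=0$, let $l(Y)$ denote the number of $p$-regular classes of $Y$. Summed over all blocks, the main theorem of \cite{OAI} states that
\[
l(Y)=\sum_Qk_0(\NNN_Y(Q)/Q),
\]
where $Q$ runs over the $p$-subgroups of $Y$ up to conjugacy. The same formula holds for $Y/\gen z$. No non-trivial power of $z$ is a commutator, so $\gen z$ acts freely by multiplication on the $p$-regular classes of $Y$. Hence $l(Y)=\ell\,l(Y/\gen z)$. By Lemma \ref{lem:pairs}(a) and induction on $|Y|$, each term with $Q\neq1$ is $\ell$ times the corresponding term for $Y/\gen z$. So the same is true for $Q=1$.
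\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
In Section 3, take $\ell=2$, and put $\varphi(n)=1$ if $15$ divides $n$ and $\varphi(n)=0$ otherwise. Then $D$ counts the characters of positive defect at both $3$ and $5$. The character degrees of $A_5$ are $1,3,3,4,5$, so $D(A_5)=2$. No proper subgroup of $A_5$ has order divisible by $15$, and hence $s(A_5)=120$. Since $A_5\notin\cN_2$, Proposition \ref{prop:vanish} shows that $D$ is not $2$-balanced on the class of all finite groups.
\end{proof}

\end{document}
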